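\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\e}{\mathrm e}

\title{Correlations between morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two morphic sequences may be correlated because they share a frequency, or because they are the two coordinates of one morphic sequence.
We prove that for primitive morphic subshifts there is no third reason.
This determines which pairs of primitive substitution systems are disjoint, with no hypothesis on the substitution matrices.
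We also obtain a version of Cobham's theorem that involves the non-dominant eigenvalues, and therefore has content within a single base.
For example, a primitive morphic sequence that correlates with the Thue--Morse sequence is automatic.
\end{abstract}

\section{Introduction and main result}
A sequence is \emph{morphic} if it is a coding of a fixed point of a substitution.
It is \emph{automatic} if the substitution can be chosen uniform, and \emph{primitive morphic} if it can be chosen primitive; see the books~\cite{AS,Q}.
The Thue--Morse sequence and the sequence of gaps between its factors $\mathtt{01}$,
\[
\mathbf t=\mathtt{0110100110010110}\cdots\quad\mbox{and}\quad
\mathbf B=\mathtt{334233243342}\cdots,
\]
are both primitive morphic.
Spiegelhofer~\cite{Sp} proved that $\mathbf B$ is not automatic, and that the positions of $\mathtt{01}$ in $\mathbf t$ drift away from an arithmetic progression by logarithmic amounts.
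The theorems of Cobham~\cite{C69} and Durand~\cite{D11} cannot tell these two sequences apart, since both come from substitutions with dominant eigenvalue $2$.
Krawczyk and M\"ullner~\cite{KM} later characterised the automatic sequences among the primitive morphic ones. Their result contains the following statement.

\begin{theoremA}
If the subshift of a primitive morphic sequence has an infinite automatic subshift as a topological factor, then the sequence is automatic.
\end{theoremA}

These theorems say when one sequence can be described \emph{exactly} in terms of another.
We determine when two such sequences can resemble each other at all, in the statistical sense.

Throughout, $\bu$ and $\bv$ are aperiodic primitive morphic sequences, $X$ and $Y$ are their two-sided subshifts, and $T$ is the shift.
Both subshifts are minimal and uniquely ergodic~\cite{Q}.
A \emph{joining} is a $T\times T$-invariant probability measure on $X\times Y$.
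The systems are \emph{disjoint}~\cite{F} if the product measure is the only joining.
We call them \emph{linked} if
\[
\int f(x)\overline{f'(y)}\,dJ(x,y)\neq0
\]
for some joining $J$, some $f'\in L^2(Y)$, and some $f\in L^2(X)$ orthogonal to all eigenfunctions.
Equivalently, some joining is not relatively independent over the Kronecker factors.
Finally, we call $X$ and $Y$ \emph{commensurable} if there is a primitive morphic sequence over the product alphabet whose two coordinates have the same factors as $\bu$ and $\bv$ respectively.

\begin{theorem}\label{thm_main}
If $X$ and $Y$ are linked, they are commensurable.
Consequently, $X$ and $Y$ are disjoint if and only if they are not commensurable and have no common dynamical eigenvalue other than $1$.
\end{theorem}

The second theorem gives an invariant that is easy to compute.
A \emph{presentation} of $\bu$ is an identity $\bu=\pi(\varphi^\omega(a_0))$, where $\pi$ is a non-erasing morphism and $\varphi$ is a primitive substitution on an alphabet $A$, all of whose images begin with $a_0$.
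Presentations exist: if $\bu$ is a coding of a fixed point of a primitive substitution, take for $A$ the return words to its first letter, and for $\varphi$ a power of the substitution induced on them~\cite{D98}.
Let $\bv=\pi'(\psi^\omega(b_0))$ be a presentation over an alphabet $B$ disjoint from $A$.
We write $\lambda$ and $\mu$ for the dominant eigenvalues of $\varphi$ and $\psi$.

\begin{theorem}\label{thm_cobham}
If $X$ and $Y$ are linked, there are $m,n\ge1$ such that $\lambda^m=\mu^n$ and such that the two families of sequences
\[
\bigl(\lvert\pi\varphi^{mk}(a)\rvert\bigr)_k\ \ (a\in A)\qquad\mbox{and}\qquad
\bigl(\lvert\pi'\psi^{nk}(b)\rvert\bigr)_k\ \ (b\in B)
\]
eventually satisfy exactly the same linear recurrences over $\mathbb Q$.
If moreover $\bv$ is automatic, then so is $\bu$.
\end{theorem}

For example, $\mathbf t$, $\mathbf B$, and the fixed point of $\mathtt a\mapsto\mathtt{abbbba}$, $\mathtt b\mapsto\mathtt{aa}$ have presentations whose lengths have the characteristic roots $\{4\}$, $\{4,1\}$, and $\{4,-2\}$.
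No two of their subshifts are linked.
The first and the third both have the dyadic odometer as a factor~\cite{KM}, so eigenfunctions must indeed be excluded in Theorem~\ref{thm_cobham}.

\begin{corollary}\label{cor_sums}
Let $\bu,\bv$ be complex-valued, and assume that $\sum_{n<N}u_n\exp(2\pi in\theta)=o(N)$ for each real $\theta$.
If $X$ and $Y$ are not commensurable, or if exactly one of $\bu,\bv$ is automatic, then
$\sum_{n<N}u_{n+s}v_{n+t}=o(N)$, uniformly in $s,t\ge0$.
\end{corollary}

Earlier results in this direction concern special classes.
Host and Parreau~\cite{HP} studied measurable homomorphisms between uniform substitutions.
Byszewski and Konieczny~\cite{BK} extended Cobham's theorem to automatic sequences that agree on a set of density one.
The self-joinings of Chacon's system were found by del Junco, Rahe, and Swanson~\cite{JRS}, and those of further examples by Son~\cite{Son}.
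Disjointness of bounded rank-one systems was treated by Gao and Hill~\cite{GH} and by Danilenko~\cite{Dan}.

The central case of our proof is $\lambda=\mu$, where the two systems may look alike at every large scale, as $\mathbf t$ and $\mathbf B$ do.
They are then separated by a drift of lower order.
The use of drift to study joinings goes back to~\cite{JRS} and to Ratner~\cite{R}.
In our situation the drift may have several exponentially growing components, and any of them may cancel.
The main new step, Proposition~\ref{prp_loud}, finds frequencies in the spectrum that detect all components at once.
We also borrow overlaps of tiles from Solomyak~\cite{So} and the averaging of entropy over scales from Furstenberg and from Hochman and Shmerkin~\cite{HS}.
For the probabilistic treatment of eigenvalues of modulus one, compare Paquette and Son~\cite{PS}.

\bigskip\noindent
\textbf{Plan of the paper.}
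In Section~\ref{sec_overlaps} we define \emph{exact pairs} of tilings and describe how a joining looks at a typical large scale.
In Section~\ref{sec_exact} we prove that linked systems possess an exact pair.
The theorems are deduced in Section~\ref{sec_end}.

\section{The structure of overlaps}\label{sec_overlaps}
We write $\e(x)=\exp(2\pi ix)$, and $\lVert x\rVert$ for the distance from a real number $x$ to $\mathbb Z$.
Unless stated otherwise, constants depend only on the two presentations.

\subsection{Two kinds of tiles}
In the \emph{dependent case}, where $\lambda$ and $\mu$ have a common power, we replace $\varphi$ and $\psi$ by powers so that $\lambda=\mu$.
Taking a further power, we arrange that no quotient of two distinct numbers among $1$ and the nonzero eigenvalues of the two matrices is a root of unity.
We also replace $\pi,\pi'$ by $\pi\varphi^d,\pi'\psi^d$, where $d=\lvert A\rvert+\lvert B\rvert$; this removes the contribution of the eigenvalue $0$ to the lengths.
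None of this changes $\bu$ or $\bv$.

In both the dependent and the independent case, let $k'$ be given by $\lambda^k\le\mu^{k'}<\mu\lambda^k$. For $a\in A$ and $b\in B$ put
\begin{align*}
\ell_k(a)&=\lvert\pi\varphi^k(a)\rvert,& g(a)&=\lim\ell_k(a)/\lambda^k,\\
\ell_k(b)&=\lvert\pi'\psi^{k'}(b)\rvert,& g(b)&=\lim\ell_k(b)/\mu^{k'},
\end{align*}
and extend these functions additively to words.
The limits are positive, and in the dependent case they lie in $\mathbb Q(\lambda)$.

The tower with heights $\lvert\pi(a)\rvert$ over the subshift of $\varphi$ is a topological extension of $X$, and similarly for $Y$. We lift all joinings and functions to these towers.
By recognisability~\cite{Mo}, a point of either tower determines nested partitions of $\mathbb Z$ into labelled \emph{$k$-tiles}, $k\geq0$.
A $k$-tile with label $a$ or $b$ carries the word $\pi\varphi^k(a)$ or $\pi'\psi^{k'}(b)$.
We use two properties of each system.
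\begin{itemize}
\item[(T1)] All $k$-tiles begin with the same word of length $\gg\lambda^k$, and the $k$-tiles with a given label occur with gaps $\ll\lambda^k$.
\item[(T2)] If $h$ depends only on the coordinates $0,\ldots,n$, then $\sum_{t<n}\lvert h(T^tx)\rvert^2\ll n\lVert h\rVert_2^2$ for every $x$.
\end{itemize}
The first is clear. For the second, note that the sum depends on a word of length $2n$, which occurs in every factor of length $Cn$.
It is therefore at most $\sum_{t<Cn}\lvert h(T^tx')\rvert^2$ for every $x'$, and we integrate over $x'$.

Next, let $\Omega$ be the compact space of labelled tilings of $\mathbb R$ in which a tile labelled $a$ has length $g(a)$, and whose labels form a point of the subshift of $\varphi$.
Define $\Omega'$ in the same way from $\psi$.
Such tilings can be subdivided, and uniquely and locally grouped, any number of times.
In the dependent case let $Z=\Omega\times\Omega'$.
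In the independent case let $Z$ consist of the pairs $(x,\rho y)$ with $x\in\Omega$, $y\in\Omega'$, and $1\le\rho\le\mu$, where $\mu y$ is identified with its subdivision.
A \emph{fibre} of $Z$ is obtained by fixing $\rho$; in the dependent case $Z$ is a single fibre.

Simultaneous translation defines a flow on $Z$.
Dilation by $\lambda$, followed by subdivision, defines a homeomorphism $S$ of $Z$.
For $j\in\mathbb Z$, the tiles of \emph{level} $j$ in either component are those members of its hierarchy whose scale factor lies in $[\lambda^j,\mu\lambda^j)$.
We call the tiles of the two components $x$-tiles and $y$-tiles.

An \emph{overlap} of level $j$ is an intersection, of positive length, of an $x$-tile and a $y$-tile of level $j$.
Its \emph{state} is the triple $(a,b,\tau)$ formed by the two labels and the \emph{offset} $\tau$, which is the left end of the $y$-tile minus the left end of the $x$-tile.
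The state determines how the overlap subdivides.
Under any flow-invariant measure,
\begin{equation}\label{eqn_short}
\mathbb P(\mbox{the overlap of level $j$ at the origin is shorter than }\eta\lambda^j)\ll\eta .
\end{equation}

\subsection{Frozen pairs and their drifts}
In the dependent case we call a pair $p\in Z$ \emph{frozen} if it has at most $C_0$ different states at each level.
The constant $C_0$ is fixed in the proof of Proposition~\ref{prp_good}.
The frozen pairs form a compact set $Z_0$, invariant under $S$ and under the flow.
In the independent case we put $Z_0=\emptyset$; the definitions that follow concern the dependent case.

Let $V$ be the $\mathbb Q$-vector space spanned by the sequences $(\ell_k(c))_{k\ge0}$, where $c\in A\cup B$, and let $E$ be the shift on $V$.
By our normalisations $E$ is invertible, and it is a polynomial in $E^n$ for each $n\geq1$.
Consider two overlaps of level $0$ in $p$ that have the same state.
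Let $w$ be the word of labels between the left ends of their $x$-tiles, and $w'$ the corresponding word of $y$-tiles.
The \emph{drift} between the two overlaps is the sequence
\[
\bigl(\ell_k(w')-\ell_k(w)\bigr)_{k\ge0}\in V .
\]
It is $o(\lambda^k)$, because $g(w)=g(w')$.
Drifts at other levels are defined by the same formula, from the labels at that level.
Let $W(p)$ be the span of the drifts of level $0$.
A pair is \emph{exact} if it is frozen and its drifts at all levels vanish.
Our theorems rest on the following statement, which is proved in Section~\ref{sec_exact}.

\begin{proposition}\label{prp_exact}
If $X$ and $Y$ are linked, then we are in the dependent case and an exact pair exists.
\end{proposition}

The minimal nonzero $E$-invariant subspaces of $V$ are the spaces $\ker P(E)$, where $P$ is an irreducible factor of the minimal polynomial of $E$.
Let $V_1,\ldots,V_r$ be those for which $P(\lambda)\neq0$.
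The remaining one contains no nonzero sequence that is $o(\lambda^k)$.
By Kronecker's theorem and our normalisation, either $V_i$ consists of the constant sequences, or the largest modulus of a root of $P$ is $\lambda^{\alpha_i}$ with $0<\alpha_i<1$.
In the second case we call $V_i$ \emph{expanding}.
In the independent case we put $r=0$.

\begin{lemma}\label{lem_drift}
Assume that there is no exact pair.
Then there are $R\geq1$ and bases of $V_1,\ldots,V_r$, consisting of integer combinations of the sequences $(\ell_k(c))_k$, with the following property.
For each frozen pair there is an $i$ such that every basis element of $V_i$ is a sum of at most $R$ terms $\pm d$, where each $d$ is a drift between overlaps of level $0$ that lie in $[-R,R]$ and are longer than $1/R$.
\end{lemma}

\begin{proof}
A drift of $p$ is a drift of all nearby pairs, so $W(p')\supseteq W(p)$ for $p'$ near $p$.
Subdividing two overlaps with the same state shows that $EW(p)\subseteq W(Sp)$.

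Consider a minimal set for $S$ in $Z_0$.
Its points of least $\dim W$ form a closed set that $S^{-1}$ maps into itself, so $\dim W$ is constant on the minimal set.
Hence $W$ is locally constant there, and $EW(p)=W(Sp)$.
Thus $E$ permutes the finitely many values of $W$.
Each value is invariant under a power of $E$, and therefore under $E$.
It is nonzero, as there is no exact pair, and so it contains some $V_i$.

The backward orbit of an arbitrary $p\in Z_0$ accumulates at a point $p'$ of a minimal set. For suitable $n$ and $i$ we obtain
\[W(p)\supseteq E^nW(S^{-n}p)\supseteq E^nW(p')\supseteq V_i.\]
Start from any bases consisting of integer combinations of the $(\ell_k(c))_k$.
A nonzero multiple of the basis of $V_i$ is then generated over $\mathbb Z$ by finitely many drifts of $p$, and these persist near $p$.
Cover $Z_0$ by finitely many such neighbourhoods and pass to a common multiple.
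\end{proof}

Let $m_i(k)$ be the largest absolute value of the $k$th terms of the basis of $V_i$.
It is a positive constant if $V_i$ is not expanding, and otherwise
\begin{equation}\label{eqn_mi}
m_i(k)\asymp\lambda^{\alpha_ik}.
\end{equation}
Indeed, the vector of $k$th terms is an invertible linear image of the vector of $k$th powers of the roots of $P$.

\subsection{A joining at a typical scale}
Given a point of the product of the towers, replace its $k$-tiles by real tiles of lengths $g(a)$ and $\mu^{k'}\lambda^{-k}g(b)$, keeping the relative position of the origin in each of its two tiles.
This gives a point of $Z$. Let $J_k$ be the image of a joining $J$ under this map.
We metrise weak convergence of measures on $Z$.
By the definition of $g$, each limit point of $(J_k)$ is a flow-invariant measure on a fibre, and $\operatorname{dist}(SJ_{k+1},J_k)\to0$.

Both tiling flows are uniquely ergodic, so each fibre carries a product measure.
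A measure is \emph{good} if it is a convex combination of such a product measure and a flow-invariant measure on $Z_0$ (a product measure, if $Z_0=\emptyset$).
The good measures form a compact set.

\begin{proposition}\label{prp_good}
For each $\eta>0$, the set of $k$ such that $J_k$ has distance at least $\eta$ from all good measures has Banach density zero.
\end{proposition}

\begin{proof}
Suppose not. Averaging the Dirac masses at $J_k$ over suitable long intervals of $k$, we obtain in the limit an $S$-invariant distribution on flow-invariant measures that is not carried by the good ones.
Pass to ergodic components and restrict to an $S$-invariant set.
This yields a random ergodic measure $I$, with $S$-invariant law, which almost surely is not a product measure and satisfies $I(Z_0)=0$.

Let $H_I(j,\delta)$ be the entropy, under $I$, of $(a,b,\lfloor\tau/\delta\rfloor)$, where $(a,b,\tau)$ is the state of level $j$ at the origin.
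By $S$-invariance, $\mathcal H(n)=\mathbb E\,H_I(j,\lambda^{j-n})$ does not depend on $j$.

\step{The first step: $\mathcal H(n)=o(n)$.}
Fix $I$, and let $I_t$ be obtained by translating only the second component by $t$.
As $I$ is not the product measure, the closed group $\{t:I_t=I\}$ is not $\mathbb R$.
So there is a $t_0>0$ such that $I_t\ne I$ for $0<\lvert t\rvert\le t_0$.

By the ergodic theorem and~\eqref{eqn_short}, a set of states of level $n$ of probability $1-o(1)$ is realised by overlaps whose lengths tend to infinity, and along which the empirical measure is within $o(1)$ of $I$.
If two such states have the same labels and offsets differing by $t$, where $\lvert t\rvert\le t_0$, then $\operatorname{dist}(I,I_t)=o(1)$.
For fixed $L$ and large $n$ this forces $\lvert t\rvert<\lambda^{-L}$.
These offsets therefore meet only $O(1+1/t_0)$ cells of length $\lambda^{-L}$ in each unit interval, and
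\[
\limsup_{n\to\infty}\bigl(H_I(n,\lambda^{-L})-H_I(n,1)\bigr)\le C(I),
\]
where $C(I)$ does not depend on $L$.
The difference is always at most $CL$.
By Fatou's lemma, $\limsup_n(\mathcal H(n+L)-\mathcal H(n))\le\mathbb E\min(C(I),CL)=o(L)$, which proves the claim.

\step{The second step: the independent case.}
Here $S$ acts on $\log_\mu\rho$ as an irrational rotation, so the law of $\rho$ is absolutely continuous.
By the Borel--Cantelli lemma, almost every $\rho$ satisfies
$\lvert\rho g(w')-g(w)\rvert\gg_\rho n^{-C}$ whenever $1\le\lvert w\rvert+\lvert w'\rvert\le n$.
The overlaps of level $0$ in an interval of length $n$ then have offsets that are $c(\rho)n^{-C}$-separated.
Each cell of this length has probability $O(1/n)$.
Fatou's lemma gives $\liminf\mathcal H(n)/n>0$, a contradiction.

\step{The third step: the dependent case.}
Let $\mathcal M\subset\mathbb Q(\lambda)$ be the group generated by the numbers $g(c)$.
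If $\tau,\tau'$ are offsets of level $j$ in the same pair, then $(\tau-\tau')/\lambda^j$ is a bounded element of $\mathcal M$.
It equals $\pm(g(w')-g(w))$, where $w,w'$ are the words of tiles between the two overlaps.
Let $\iota\neq\mathrm{id}$ be an embedding of $\mathbb Q(\lambda)$ in $\mathbb C$, and $\beta=\lvert\iota(\lambda)\rvert$.
Decomposing a factor into boundedly many iterated images of letters of each order, we get
\begin{equation}\label{eqn_conjugates}
\lvert\iota(g(w))\rvert\ll\sum_{0\le i\le\log_\lambda\lvert w\rvert+O(1)}\beta^i ,
\end{equation}
and the same for $w'$.
We will show that, for a constant $C_1$ depending only on the presentations, almost every pair satisfies
\begin{equation}\label{eqn_bounded}
\bigl\lvert\iota\bigl((\tau-\tau')/\lambda^j\bigr)\bigr\rvert\le C_1
\qquad\mbox{for all }\iota,\ j,\ \tau,\ \tau'.
\end{equation}
Here we first choose $I$, and then the pair according to $I$.
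Only finitely many elements of $\mathcal M$ have all their conjugates bounded by a given constant.
So~\eqref{eqn_bounded} bounds the number of states, and we take this bound as $C_0$.
This will contradict $I(Z_0)=0$.

For $\beta<1$ the bound follows from~\eqref{eqn_conjugates}.
Suppose that it fails with positive probability for some $\iota$ with $\beta\ge1$.
Call an $x$-tile of level $j$ \emph{active} if it contains two overlaps of level $j-L$ violating~\eqref{eqn_bounded} for this $\iota$.
If $L$ is large, the tile at the origin is active with a probability $\eta_0>0$, which is independent of $j$.
The constants in the probability and entropy estimates below may depend on $L$ and $\eta_0$.

Let $n$ be a large multiple of $L$.
Condition on $I$ and on the pair as seen from the left end of the $x$-tile of level $n$ containing the origin.
The origin is then a uniform point $t$ of this tile; let $t'$ be a second, conditionally independent one.
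Write $\tau_j(t)$ for the offset of level $j$ at $t$, and put $z_j(t)=\iota(\tau_j(t)-\tau_*)$, where $\tau_*$ is the first offset of level $n$ in the tile.
The number $(\tau_j-\tau_{j+1})/\lambda^j$ is the difference of the $g$-lengths of a prefix of some $\psi(b)$ and a prefix of some $\varphi(a)$.
Hence $z_j-z_{j+1}=O(\beta^j)$. Also, $z_j$ varies by $O(\beta^j)$ on an $x$-tile of level $j$.

If $G$ is an event and $\mathbb P(t,t'\in G,\ \tau_j(t)=\tau_j(t'))\le\xi$, Jensen's inequality shows that the conditional entropy of $\tau_j(t)$ is at least
\begin{equation}\label{eqn_jensen}
\mathbb P(G)\log\bigl(\mathbb P(G)/\xi\bigr)-\log2 .
\end{equation}

\emph{The case $\beta>1$.}
On an $x$-tile of level $j$ we have $z_0=z_j+O(\beta^j)$.
If $C_1$ is large, an active tile therefore has two subtiles, $L$ levels down, on which $z_0$ has disjoint ranges.
Each time $t$ lies in an active tile, it has probability $\gg1$ of passing to a subtile on which $z_0$ omits the value $z_0(t')$.
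Let $G$ be the event that at least $\eta_0n/(2L)$ of the tiles of levels $L,2L,\ldots,n$ containing $t$ are active.
Then $\mathbb P(G)\ge\eta_0/2$, and we may take $j=0$ and $\xi=\exp(-cn)$ in~\eqref{eqn_jensen}.
Taking norms and using~\eqref{eqn_conjugates}, we see that distinct values of $\tau_0$ on our tile differ by more than $\lambda^{-Cn}$.
Thus $\mathcal H(\lceil Cn\rceil)\gg n$, a contradiction.

\emph{The case $\beta=1$.}
We now know~\eqref{eqn_bounded} for all embeddings with $\beta\ne1$.
By the Perron--Frobenius theorem, the mean of $z_i-z_{i+1}$ over an $x$-tile of level $j>i$ is a number depending only on $i$, up to an error $O(\lambda^{-c(j-i)})$.
So the mean of $z_0$ over this tile is $z_j+c_j+O(1)$, where $c_j$ depends only on $j$.
Let $M_j$ be the conditional mean of $z_0(t)-z_0(t')$, given the $x$-tiles of level $j$ containing $t$ and $t'$.
Then $M_j=z_j(t)-z_j(t')+O(1)$.
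The sequence $M_n=0,M_{n-L},\ldots,M_0$ is a martingale with bounded increments, so $\mathbb E\lvert M_0\rvert\ll\sqrt n$.

If $C_1$ is large and the tile of level $j$ at $t$ is active, the conditional variance of $M_{j-L}$ is $\gg1$.
If also $M_j=O(1)$, the strictly convex function $(1+\lvert M\rvert^2)^{1/2}$ increases by $\gg1$ in conditional mean at this step.
Summing over $j$, we find a level $j$ for which~\eqref{eqn_jensen} applies with $\xi\ll n^{-1/2}$, where $G$ is the event that the tile of level $j$ is active.
All conjugates of $(\tau_j(t)-\tau_j(t'))/\lambda^j$ are $O(n)$, so distinct values of $\tau_j$ differ by more than $\lambda^jn^{-C}$.
Thus $\mathcal H(\lceil C\log_\lambda n\rceil)\gg\log n$, which is again a contradiction.
\end{proof}

\section{Proving the existence of an exact pair}\label{sec_exact}
In this section we assume that a joining $J$ links $X$ and $Y$, and that there is no exact pair. We will reach a contradiction.

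We regard all functions as elements of $L^2(J)$, and define cross-spectral measures on $\mathbb R/\mathbb Z$ by $\langle f\circ T^n,f'\rangle=\int\e(n\theta)\,d\sigma_{f,f'}$. We write $\sigma_f=\sigma_{f,f}$.
By assumption there are $f\in L^2(X)$ and $f'\in L^2(Y)$ such that $\sigma_{f,f'}$ is nonzero and has no atoms.
Restrict to a set on which its density with respect to $\sigma_f+\sigma_{f'}$ has modulus at least some $\kappa>0$.
Applying bounded Borel functions of $T$ to $f$ and $f'$, we arrange that
\begin{equation}\label{eqn_coherent}
\sigma_f=\sigma_{f'}=\sigma,\qquad \sigma_{f,f'}\ge\kappa\sigma,
\end{equation}
where $\sigma$ is a probability measure without atoms.
If some $m_i$ is constant, we also arrange that $\lVert m_i\theta\rVert$ is bounded below on the support of $\sigma$.

We will approximate $f$ and $f'$ by functions $f_0$ on $X$ and $f_0'$ on $Y$ that depend on finitely many coordinates.
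After shifting all four functions, these coordinates are nonnegative.
Put $\ts=\sigma_{f-f_0}+\sigma_{f'-f_0'}$.

\subsection{An inequality for spectral measures}
A \emph{weight} is a nonnegative trigonometric polynomial. The weight
\[
q_k(\theta)=\frac1{\lvert A\cup B\rvert}\sum_{c\in A\cup B}\sin^2\bigl(\pi\theta\ell_k(c)\bigr)
\]
has values in $[0,1]$ and degree $O(\lambda^k)$. By the choice of the bases in Lemma~\ref{lem_drift},
\begin{equation}\label{eqn_q}
q_k(\theta)\gg\lVert m_i(k)\theta\rVert^2 .
\end{equation}
The next lemma says that $q_k\sigma$ cannot concentrate near the zeros of a product of binomials.

\begin{lemma}\label{lem_poincare}
There is a constant $c_0\in(0,1)$ such that the following holds if $k$ is large in terms of $f_0$ and $f_0'$.
Let $w$ be a weight and $\Psi(\theta)=\prod_{i\le n}(\e(t_i\theta)-\zeta_i)$, where $\lvert\zeta_i\rvert=1$, the $t_i$ are positive integers, and $\deg w+\sum t_i\le c_0\lambda^k$.
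Put $\beta=\prod_{i\le n}(c_0t_i/\lambda^k)^2$. Then
\[
\int wq_k\lvert\Psi\rvert^2\,d\sigma\ \ge\ \frac\beta4\int wq_k\,d\sigma-2\cdot4^n\int wq_k\,d\ts .
\]
\end{lemma}

\begin{proof}
Write $w(\theta)=\lvert U(\e(\theta))\rvert^2$ with a polynomial $U$ of degree $\deg w$ (Fej\'er--Riesz).
For $a\in A$ let $h=(T^{\ell_k(a)}-1)U(T)f_0$.
A $k$-tile labelled $a$ and the tile following it begin with the same long word.
By (T1), if $c_0$ is small, $h$ vanishes along every orbit on intervals of length $2c_0\lambda^k$, which occur with gaps $O(\lambda^k)$.

From any point, one of these intervals is reached in $O(\lambda^k/t_1)$ steps of length $t_1$.
Telescoping gives $\lVert h\rVert_2\ll(\lambda^k/t_1)\lVert(T^{t_1}-\zeta_1)h\rVert_2$.
The function $(T^{t_1}-\zeta_1)h$ vanishes on the same intervals shortened by $t_1$, so we can repeat the argument.
For small $c_0$ we obtain
\[
\int v\lvert\Psi\rvert^2\,d\sigma_{f_0}\ge\beta\int v\,d\sigma_{f_0},\qquad
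\mbox{where }v=w\sin^2(\pi\theta\ell_k(a)).
\]
Now use $\sigma_{f_0}\le2\sigma+2\ts$, $\sigma\le2\sigma_{f_0}+2\ts$, and $\lvert\Psi\rvert^2\le4^n$.
The letters of $B$ are treated in the same way, using $f_0'$. Averaging over all letters proves the lemma.
\end{proof}

\subsection{Frequencies that detect every drift}
Given positive integers $K,D,N$, put $K_l=K+(l+1)D$ for $0\le l\le N$.
We call $\theta$ \emph{$\delta$-loud} if
\[\lVert m_i(K_l)\theta\rVert\ge\delta\qquad\mbox{for all }1\le i\le r\mbox{ and }1\le l\le N.\]
It is essential that $\delta$ does not depend on $N$ in the following statement.

\begin{proposition}\label{prp_loud}
There is a $\delta>0$, depending only on the presentations and on $\sigma$, with the following property.
Let $N\ge1$, let $D$ be large in terms of $N$, and choose $f_0,f_0'$ so that $\ts$ has mass at most $\exp(-D^3)$.
Then, outside any given set of Banach density zero, there are arbitrarily large $K$ for which some weight $w$ of degree at most $c_0\lambda^K/3$ satisfies
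\[
\int wq_K\,d\sigma=1,\qquad
\int wq_K\,d\ts+\int_{\theta\text{ not $\delta$-loud}}wq_K\,d\sigma\le\exp(-D).
\]
\end{proposition}

The idea is as follows.
Where $q_j$ is not small, Lemma~\ref{lem_poincare} lets us keep $m_i(j')\theta$ away from the integers, for $j'$ slightly below $j/\alpha_i$.
By~\eqref{eqn_q}, $q_{j'}$ is then not small, and we can continue from there.
Since divisions by the various $\alpha_i$ commute, we can reach a common level along routes that end in each of the spaces $V_i$.

\begin{proof}
In this proof, implied constants may depend on $N$.
We will define $K$ from an auxiliary level $k$ by a formula $K=\lfloor\gamma_*k+\mathrm{const}\rfloor$ with $\gamma_*\geq1$.
The $k$ for which $K$ avoids the given set therefore have bounded gaps.

\step{The first step: a starting weight.}
Among these $k$ choose a set $\mathcal K$ of integers, all large in terms of $D$, $f_0$, and $f_0'$.
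We require that $\mathcal K$ has bounded gaps, but is so sparse that the weights
\[
w_k=\prod_{j\in\mathcal K,\ j<k}(1-q_j)\qquad(k\in\mathcal K)
\]
have degree at most $c_0\lambda^k/3$.
Only countably many $\theta$ satisfy $q_k(\theta)\to0$ along $\mathcal K$.
Indeed, the quotients of consecutive numbers $\ell_k(a_0)$, $k\in\mathcal K$, are bounded. So the $\theta$ for which $\lVert\ell_k(a_0)\theta\rVert$ is sufficiently small from a given $k$ onwards form a separated set.

The telescoping sum $\sum_{k\in\mathcal K}w_kq_k$ is thus at most $1$, and equals $1$ outside a countable set.
As $\sigma$ has no atoms, there is a $k\in\mathcal K$ such that a positive multiple $w^*$ of $w_k$ satisfies
\[
\int w^*q_k\,d\sigma=1,\qquad\int w^*q_k\,d\ts\le\exp(-D^3).
\]
Put $\sigma^*=w^*q_k\sigma$.
If no $V_i$ is expanding, we take $K=k$ and $w=w^*$, and we are done.

\step{The second step: imposing conditions.}
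Suppose that $O(D)$ conditions of the form $\lVert t\theta\rVert\ge\delta_t$, with $\delta_t\geq\exp(-O(D^2))$, define a set $\mathcal A$ with $\sigma^*(\mathcal A)\ge\exp(-O(D^2))$.
Let $\mathcal A^+$ be the set obtained by multiplying all thresholds $\delta_t$ by $1-\eta$, where $\eta>0$ depends only on $N$.
Smoothing each condition with a high power of the cosine and multiplying the results, we obtain a weight $b\le1$ such that
\[
b\ge\tfrac12\mbox{ on }\mathcal A,\qquad b\le\exp(-D^3)\mbox{ off }\mathcal A^+,\qquad
\deg b\le\sum_t t\,(D/\delta_t)^{O(1)} .
\]
Let $j\ge k+D$ be a level such that
\begin{equation}\label{eqn_move}
\deg b\le c_0\lambda^j/4\qquad\mbox{and}\qquad q_j\ge\exp(-O(D^2))\mbox{ on }\mathcal A .
\end{equation}
Let $t_1,\ldots,t_n\ge\lambda^{j-O(D)}$ be $n=O(D)$ integers with sum at most $c_0\lambda^j/2$.
Apply Lemma~\ref{lem_poincare} at level $j$, to the weight $w^*q_kb$ and to $\Psi=\prod(\e(t_i\theta)-1)$.
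The main term is at least $\exp(-O(D^2))$, while the error term and the contribution from outside $\mathcal A^+$ are at most $\exp(-D^3+O(D))$.
Since $\lvert\Psi\rvert^2\le4^n$, it follows that
\[
\sigma^*\bigl(\mathcal A^+\cap\{\lvert\Psi\rvert^2\ge\beta/8\}\bigr)\ge\exp(-O(D^2)).
\]
On this set we have
\begin{equation}\label{eqn_threshold}
\lVert t_i\theta\rVert\ge2^{-n}\sqrt\beta/9\qquad(1\le i\le n).
\end{equation}
So we can add the conditions~\eqref{eqn_threshold}, at the price of lowering the old thresholds by the factor $1-\eta$.
We call this a \emph{move at level $j$}.
At the outset, when there are no conditions, a move at level $k$ is possible as well: apply the lemma to $w^*$.

\step{The third step: the order of the moves.}
Let $\Gamma$ be the set of products $\prod_\alpha\alpha^{-n_\alpha}$ with $n_\alpha\in\{0,1,2\}$, where $\alpha$ runs through the distinct numbers $\alpha_i$. Let $\gamma_*=\max\Gamma$.
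For $\gamma\in\Gamma$ put
\[
\Lambda_\gamma=\bigl\lfloor\gamma\bigl(k-(\gamma-1)D\bigr)\bigr\rfloor,\qquad
\mathcal W_\gamma=[\Lambda_\gamma-C_2D,\Lambda_\gamma]\cap\mathbb Z,
\]
where $C_2$ is large in terms of $N$. Set $K=\Lambda_{\gamma_*}-(N+1)D$.
We have $\Lambda_1=k$. If $\gamma$ and $\gamma'=\alpha\gamma$ both lie in $\Gamma$, then
\begin{equation}\label{eqn_parent}
\alpha\Lambda_\gamma=\Lambda_{\gamma'}-\gamma'(\gamma-\gamma')D+O(1).
\end{equation}
We carry out the following moves, in increasing order of their levels.
\begin{itemize}
\item[(a)] For each $\gamma'\in\Gamma\setminus\{\gamma_*\}$, a move at level $\Lambda_{\gamma'}$. Its integers are the $m_i(j)$ for which $V_i$ is expanding, $\gamma'/\alpha_i\in\Gamma$, and $j\in\mathcal W_{\gamma'/\alpha_i}$.
\item[(b)] For each $\alpha$ and each $1\le l\le N$, a move at level $\lceil\alpha K_l\rceil+C_3$. Its integers are the $m_i(K_l)$ for which $\alpha_i=\alpha$. The large integer $C_3$ does not depend on $N$.
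\end{itemize}
By~\eqref{eqn_mi} and~\eqref{eqn_parent} these integers have the required sizes.
The first move is the one at level $k$. We check~\eqref{eqn_move} for the others.

By~\eqref{eqn_parent}, the levels of the moves (b) belonging to $\alpha$ lie in $\mathcal W_{\alpha\gamma_*}$, at distance $\gg D$ below $\Lambda_{\alpha\gamma_*}$.
So every level $j$ after the first lies in some $\mathcal W_\gamma$ with $\gamma>1$.
An earlier move (a) has then imposed a condition on some $m_i(j)$, and~\eqref{eqn_q} gives the bound for $q_j$.
Next, the thresholds created by a move (a) are at least $\exp(-O(D^2))$, and the next move is $\gg k$ levels higher.
The thresholds created by a move (b) are at least a positive constant \emph{independent of $N$ and $D$}, by~\eqref{eqn_mi} and~\eqref{eqn_threshold}, and the next move is $\gg D$ levels higher.
This gives the bound for $\deg b$.

The number of moves is bounded in terms of $N$. We choose $\eta$ so small that no threshold is lowered by more than half in total.
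After the last move, the set $\mathcal A^+$ thus consists of $\delta$-loud points, where $\delta$ is independent of $N$.
Moreover,~\eqref{eqn_move} holds at the level $K\in\mathcal W_{\gamma_*}$.
Hence $\int w^*q_kb\,q_K\,d\sigma\ge\exp(-O(D^2))$, and a suitable multiple $w$ of $w^*q_kb$ has the required properties.
\end{proof}

\subsection{Proof of Proposition~\ref{prp_exact}}
We choose parameters in the following order: a small $\eps>0$; an integer $L$ with $\eps^2\lambda^L>2R$ (where $R=1$ in the independent case); a large $N$; a large $D$; and $f_0,f_0'$.
Put $K^+=K_N+L$.
By Propositions~\ref{prp_good} and~\ref{prp_loud}, we can let $K\to\infty$ along a sequence for which the weight $w$ exists and $J_{K^+}$ converges to a good measure.

\step{The first step: counting overlaps.}
Overlaps, offsets, and states are defined for the $k$-tiles in $\mathbb Z$ just as for real tiles.
Let $n(s)$ be the frequency, under $J$, of the overlaps of level $K^+$ with state $s$.
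The \emph{real model} of $s$ consists of two real tiles with the same labels and offset, with the lengths $\ell_k$ replaced by their main terms $\lambda^kg(a)$ and $\mu^{k'}g(b)$.
The positions of corresponding subtiles of level $K_0$ in $s$ and in its real model differ by $o(\lambda^{K_0})$ as $K\to\infty$.

A \emph{path} in $s$ is a choice of one subtile of level $K_0$ in each of the two tiles.
It is \emph{long} if, in the real model, these subtiles overlap in length at least $\eps\lambda^{K_0}$.
For large $K$ every long path gives an overlap in $\mathbb Z$, and all other overlaps of level $K_0$ in $\mathbb Z$ are shorter than $2\eps\lambda^{K_0}$.
For $a\in A$ and $b\in B$ define a measure $\nu=\nu_{ab}$ on $\mathbb Z$ by
\[
\hat\nu(\theta)=\lambda^{K_0}\sum_sn(s)\sum\e(\theta\tau).
\]
The inner sum runs over the long paths in $s$ ending in the labels $a,b$, and $\tau$ is the \emph{integer} offset of the two subtiles.
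The mass of $\nu$ is $O(1)$.

Choose $s$ with weight $n(s)$ times the length of its real overlap, and then a uniform point of that overlap.
This defines a measure of total mass $1+o(1)$, whose integral we denote by $\mathbb E$. The point determines a path and a real state at each level.
After rescaling, the law of these states has the same limit as under $J_{K^+}$.
We have $\hat\nu(\theta)=\mathbb E\bigl(G\e(\theta\tau)\bigr)$.
Here $G\le1/\eps$ is $\lambda^{K_0}$ divided by the length of the final real overlap, if the path is long and ends in $a,b$, and $G=0$ otherwise.

Call a real state of level $K_l+L$ \emph{switching} if the conclusion of Lemma~\ref{lem_drift} holds for the overlaps of level $K_l$ that it contains and that are longer than $\lambda^{K_l}/R$.
In the independent case no state is switching.
This is an open condition on the offset. It holds for every overlap of length at least $\eps^2\lambda^{K_l+L}$ in a frozen pair.
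Let $F$ be the event that the state is switching for at least $N/2$ of the indices $1\le l\le N$.
Write $\nu=\nu_1+\nu'$, according to whether $F$ occurs or not.

\step{The second step: the contribution of $F$.}
We claim that, if $N$ is large,
\begin{equation}\label{eqn_nu1}
\lvert\hat\nu_1(\theta)\rvert\le\sqrt\eps\qquad\mbox{for all $(\delta/2)$-loud }\theta .
\end{equation}
Condition on $s$ and on the real states at the level $K_0$ and at all levels $K_l$ and $K_l+L$, where $1\le l\le N$.
The probability of a path depends only on $s$ and on its final real state.
The pieces of the path between consecutive ones of these levels are therefore independent and uniformly distributed.
The integer $\tau$ is the offset of $s$ plus one contribution from each piece.
Let $\phi_l$ be the conditional mean of $\e(\theta\,\cdot)$ evaluated at the contribution of the piece from $K_l+L$ to $K_l$. Then
\[
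\lvert\hat\nu_1(\theta)\rvert\le\eps^{-1}\,\mathbb E\Bigl(\mathbf 1_F\prod_{1\le l\le N}\lvert\phi_l\rvert\Bigr).
\]

Two such pieces with the same initial and final states give two overlaps with the same state. Their contributions differ by $\pm d_{K_l}$, where $d$ is the drift between these overlaps.
Suppose that the initial state is switching.
As $\theta$ is $(\delta/2)$-loud, one of the drifts provided by Lemma~\ref{lem_drift} satisfies $\lVert d_{K_l}\theta\rVert\ge\delta/(2R)$.
The corresponding final state is reached with probability $\gg\lambda^{-L}$, and there are only $O(\lambda^L)$ pieces.
Consequently the mean of $\lvert\phi_l\rvert$, given the path down to level $K_l+L$, is at most $1-c_1$, where $c_1=c_1(\delta,L)>0$.

Divide $\lvert\phi_l\rvert$ by $1-c_1$ whenever the initial state is switching.
The product of the resulting factors has integral at most $1+o(1)$.
Hence $\lvert\hat\nu_1(\theta)\rvert\le2\eps^{-1}(1-c_1)^{N/2}$, and~\eqref{eqn_nu1} follows.

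\step{The third step: the remaining paths.}
The limit of $J_{K^+}$ is good.
Under a product measure, the density of the final offset is proportional to the length of the overlap, so it stays bounded by a constant independent of $\eps$ after multiplication by $G$.
Under a flow-invariant measure on $Z_0$, the event $F$ fails with probability $O(\eps^2)$, by~\eqref{eqn_short} and Markov's inequality.
The function $G(1-\mathbf 1_F)$ is upper semicontinuous in the states.

Divide the range of $\tau/\lambda^{K_0}$ into cells of length $\lambda^{-2D}$.
By weak convergence we have, for large $K$, a decomposition $\nu'=\nu_2+\nu_3$ into positive measures, where $\nu_2$ has mass $O(\eps)$, hence at most $\sqrt\eps$, and $\nu_3$ gives mass $O(\lambda^{-2D})$ to each cell.

We now use Gallagher's proof of the large sieve.
If $\Phi(t)=\sum c_i\e(\xi_it)$, with $1$-separated frequencies $\lvert\xi_i\rvert\le\lambda^{2D}$, then
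\[
\int\bigl\lvert\Phi(\tau/\lambda^{K_0})\bigr\rvert^2d\nu_3(\tau)\ll
\int_{-C}^C\bigl(\lvert\Phi\rvert^2+\lambda^{-4D}\lvert\Phi'\rvert^2\bigr)dt\ll\sum\lvert c_i\rvert^2 .
\]
By duality, $\sum\lvert\hat\nu_3(\theta_i)\rvert^2\ll1$ for $\lambda^{-K_0}$-separated points $\theta_i$ in an arc of radius $\lambda^{2D-K_0}=\lambda^{D-K}$.
Let $\mathcal L$ be the set of $\theta$ such that $\lvert\hat\nu_3(\theta)\rvert>\sqrt\eps$ for some $a,b$.
In each arc of radius $\lambda^{D-K}$, the set $\mathcal L$ then lies within $\lambda^{-K_0}$ of $n_0$ points, where $n_0\geq1$ depends only on $\eps$.

\step{The fourth step: removing $\mathcal L$.}
Let $Q=\lfloor c_0\lambda^K/3\rfloor$ and $t=\lfloor Q/n_0\rfloor$. The weights
\[
\chi_j(\theta)=Q^{-2}\Bigl\lvert\sum_{n<Q}\e\bigl(n(\theta-j/Q)\bigr)\Bigr\rvert^2\qquad(0\le j<Q)
\]
add up to $1$.
Let $\theta_{j,1},\ldots,\theta_{j,n_0}$ be the points just found for the arc with centre $j/Q$, and put
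\[
\chi(\theta)=\sum_{j<Q}\chi_j(\theta)\prod_{i\le n_0}\bigl\lvert\e(t\theta)-\e(t\theta_{j,i})\bigr\rvert^2\le4^{n_0}.
\]
If $\theta$ is within $\lambda^{D/2-K_0}$ of $\mathcal L$, then $\chi(\theta)\ll_\eps\lambda^{-D}$.
Indeed, the $\chi_j(\theta)$ with $\lVert\theta-j/Q\rVert>\lambda^{D-K}/2$ have sum $O(\lambda^{-D})$, and for every other $j$ one factor of the product is $O(\lambda^{-D})$.
On the other hand, apply Lemma~\ref{lem_poincare} to each of the weights $w\chi_j$ and sum over $j$.
For large $D$ we obtain $\int wq_K\chi\,d\sigma\gg_\eps1$.

Write $wq_K\chi=\lvert U(\e(\theta))\rvert^2$, where $\deg U\ll\lambda^K$. Set $h=U(T)f_0$ and $h'=U(T)f_0'$.
Let $o_D(1)$ denote quantities that tend to $0$ as $D\to\infty$, for fixed $\eps$ and $N$ and uniformly for large $K$.
By~\eqref{eqn_coherent} and Proposition~\ref{prp_loud},
\begin{equation}\label{eqn_lower}
\lvert\langle h,h'\rangle\rvert\ge(\kappa-o_D(1))\lVert h\rVert_2\lVert h'\rVert_2>0 .
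\end{equation}

Let $\mathcal E$ be the set of $\theta$ such that $\lvert\hat\nu_{ab}(\theta)\rvert>3\sqrt\eps$ for some $a,b$, and let $\mathcal E^+$ be its neighbourhood of radius $\lambda^{D/2-K_0}$.
By~\eqref{eqn_nu1}, a point of $\mathcal E$ lies in $\mathcal L$ or is not $(\delta/2)$-loud.
In the second case no point of its neighbourhood is $\delta$-loud, because $m_i(K_l)=o(\lambda^K)$.
Our bound for $\chi$ and Proposition~\ref{prp_loud} therefore give
\begin{equation}\label{eqn_small_mass}
\sigma_h(\mathcal E^+)=o_D(1)\lVert h\rVert_2^2 .
\end{equation}

\step{The fifth step: the contradiction.}
The functions $h$ and $h'$ depend on $O(\lambda^K)$ nonnegative coordinates.
By (T1), for large $D$ the values of $h$ along a $K_0$-tile depend only on its label $a$. They form a finite sequence $h_a$; define $h'_b$ in the same way.
Put $\hat h_a(\theta)=\sum_nh_a(n)\e(-n\theta)$.
By (T2) we have $\lVert\hat h_a\rVert_2^2\ll\lambda^{K_0}\lVert h\rVert_2^2$, and similarly for $h'_b$.
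Sum $h\overline{h'}$ over the overlaps of level $K_0$, using Parseval's identity for the long paths and (T2) for the others. This gives
\begin{equation}\label{eqn_parseval}
\langle h,h'\rangle=\lambda^{-K_0}\sum_{a,b}\int_0^1\hat h_a\,\overline{\hat h'_b}\,\hat\nu_{ab}\,d\theta
+O\bigl(\eps\lVert h\rVert_2\lVert h'\rVert_2\bigr).
\end{equation}
The complement of $\mathcal E$ contributes $O(\sqrt\eps\,\lVert h\rVert_2\lVert h'\rVert_2)$.

To treat $\mathcal E$, put $H_x(\theta)=\sum_{n<\ell_{K_0}(a)}h(T^nx)\e(-n\theta)$.
The mean of $\lvert H_x\rvert^2$ over $x$ is $\ell_{K_0}(a)$ times the convolution of $\sigma_h$ with the Fej\'er kernel of order $\ell_{K_0}(a)$.
By~\eqref{eqn_small_mass}, its integral over $\mathcal E$ is $o_D(1)\lambda^{K_0}\lVert h\rVert_2^2$.
With probability $\gg\eps$, the origin of $x$ is among the first $\eps\lambda^{K_0}$ positions of a $K_0$-tile labelled $a$.
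For such $x$, (T2) shows that $H_x$ equals $\hat h_a$ up to a factor of modulus one and an error of squared norm $O(\eps\lambda^{K_0}\lVert h\rVert_2^2)$.
Hence
\[
\int_{\mathcal E}\lvert\hat h_a\rvert^2\,d\theta\ll(\eps+o_D(1))\,\lambda^{K_0}\lVert h\rVert_2^2 .
\]
Since $\hat\nu_{ab}=O(1)$, the Cauchy--Schwarz inequality and~\eqref{eqn_parseval} yield
\[
\lvert\langle h,h'\rangle\rvert\ll(\sqrt\eps+o_D(1))\lVert h\rVert_2\lVert h'\rVert_2,
\]
where the implied constant depends only on the presentations.
If $\eps$ is small in terms of $\kappa$, this contradicts~\eqref{eqn_lower}.
Proposition~\ref{prp_exact} is proved.\qed

\section{Proofs of the theorems}\label{sec_end}
Assume that $X$ and $Y$ are linked, and let $p$ be an exact pair.
Fix a level, and number its $x$-tiles and its $y$-tiles by the integers.
To the overlap of the $i$th $x$-tile and the $i'$th $y$-tile we attach the integers
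\[
\Delta_k=\ell_k(y_{[0,i')})-\ell_k(x_{[0,i)})\qquad(k\ge0),
\]
where the arguments are words of labels, counted negatively for negative indices.
Exactness says that $\Delta_k$ depends only on the state of the overlap.

\subsection{Proof of Theorem~\ref{thm_main}}
The \emph{type} of a state consists of its two labels, together with the information which of the two tiles end at the right end of the overlap.
At each level the overlaps spell a two-sided word over at most $C_0$ states.
Let $n$ exceed twice the largest possible number of overlaps in an $x$-tile of the same level.
By the pigeonhole principle there are levels $j$ and $j+m$, with $m\ge1$, whose states can be identified in a way that preserves the types and the set of factors of length at most $n$.
Subdivision from level $j+m$ to level $j$ then becomes a substitution $\zeta$ on the states.

Call a word of states \emph{admissible} if all its factors of length two occur at level $j$. The substitution $\zeta$ preserves admissibility.
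A \emph{decorated tile} is the word of states within one $x$-tile.
The image of a decorated tile labelled $a$ is a concatenation of decorated tiles with labels $\varphi^m(a)$.
So $\zeta$ induces a substitution on decorated tiles in which every letter grows.
A power of it is primitive on some subalphabet and has a fixed point $\mathbf z$ there.
Read as a word of states, $\mathbf z$ is admissible.

The $x$-labels of $\mathbf z$ have the same factors as $\varphi^\omega(a_0)$.
For an admissible word $w$, the $y$-labels of $\zeta(w)$ form a factor of the image under $\psi^m$ of the $y$-labels of $w$, since the subdivisions of any two adjacent states fit together.
By induction, starting from one decorated tile, the $y$-labels of $\mathbf z$ have the same factors as $\psi^\omega(b_0)$.

The increment of $\Delta_0$ from one overlap to the next depends only on the type of the first.
As $\mathbf z$ is admissible, $\Delta_0$ is a function of the state along $\mathbf z$ as well, and in particular it is bounded.
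Apply $\pi$ to the $x$-labels of $\mathbf z$, apply $\pi'$ to its $y$-labels, and superpose the results.
The part of the superposition lying over a decorated tile is determined by boundedly many neighbouring decorated tiles.
Apart from a finite prefix, the superposition is thus the image of a higher block sequence of $\mathbf z$ under a non-erasing morphism.
Such a sequence is primitive morphic~\cite{D98,Q}, and so $X$ and $Y$ are commensurable.

If the systems are not linked and have no common eigenvalue other than $1$, then functions of mean zero on $X$ and on $Y$ are orthogonal in every joining. So the systems are disjoint.
Conversely, a common eigenvalue other than $1$ gives a nontrivial common factor, which prevents disjointness.
Finally, if the systems are commensurable, $X\times Y$ contains a subshift of linear factor complexity.
An invariant measure on it is a joining.
It is not the product measure, whose support $X\times Y$ has at least $(n+1)^2$ factors of length $n$.\qed

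\subsection{Proof of Theorem~\ref{thm_cobham}}
By Proposition~\ref{prp_exact} we are in the dependent case, and we work with the normalised presentations.
As $E$ is invertible, a recurrence that holds eventually for a sequence in $V$ holds from the start.

Suppose that $\sum_kr_k\ell_{k+n}(b)=0$ for all $n\geq0$ and $b\in B$.
For words over $A$ put $\Theta(w)=\sum_kr_k\ell_k(w)$.
Then $\Theta(x_{[0,i)})=-\sum_kr_k\Delta_k$, so $\Theta$ takes finitely many values on the factors of $\varphi^\omega(a_0)$.
Let $w$ be a factor at which $\Theta$ is largest, and let $w_1w$ be a prefix of $\varphi^\omega(a_0)$.
For large $n$ all the words $\varphi^n(a)$ begin with $w_1w$.
So $\varphi^n(a)w_1w$ is a factor, and deleting its prefix $w_1$ leaves a factor of value $\Theta(\varphi^n(a))+\Theta(w)$.
Hence $\Theta(\varphi^n(a))\le0$.
A factor at which $\Theta$ is least gives the opposite inequality.
Therefore $\sum_kr_k\ell_{k+n}(a)=0$ for all $a\in A$ and all large $n$.
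By symmetry, the two families satisfy the same recurrences.

If $\bv$ is automatic, then, being uniformly recurrent, it is a coding of a fixed point of a primitive uniform substitution~\cite{C72}.
In its presentation by return words the lengths form geometric progressions with an integer ratio.
After normalisation, $\lambda$ is therefore an integer, and $\ell_1(a)=\lambda\ell_0(a)$ for all $a\in A$.
We conclude by Dekking's construction~\cite{Dek}.
Replace each letter $c$ of $\varphi(a)$ by the word $(c,1)\cdots(c,\ell_0(c))$, and cut the result into $\ell_0(a)$ pieces of length $\lambda$.
Mapping $(a,i)$ to the $i$th piece defines a uniform substitution, and $\bu$ is a coding of its fixed point.\qed

\subsection{Proof of Corollary~\ref{cor_sums}}
The subshift $X$ is a factor of the subshift of a primitive substitution, whose eigenfunctions are continuous by Host's theorem~\cite{Ho}.
By unique ergodicity and the assumption on $\bu$, the function $f(x)=x_0$ is orthogonal to all eigenfunctions.
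If the conclusion failed, a limit of empirical measures of the shifted pairs would be a joining $J$ with $\int x_0y_0\,dJ\ne0$.
Then $X$ and $Y$ would be linked.
This relation is symmetric, because functions with continuous spectral measure are orthogonal to eigenfunctions in every joining.
We obtain a contradiction to Theorem~\ref{thm_main} or to Theorem~\ref{thm_cobham}.\qed

\end{document}
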